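\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{lemma}{Lemma}
\newtheorem*{corr}{Corollary}
\numberwithin{equation}{section}
\newcommand{\punkt}{\medskip\refstepcounter{subsubsection}\noindent{\bf \thesubsubsection.\ }}
\newcommand{\defn}{{\bf Definition.\ }}
\newcommand{\ex}{{\bf Example.\ }}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathbb H}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\w}{\wedge}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Exceptional holonomy metrics on spinor bundles over arbitrary real-analytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
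\maketitle

\section*{Introduction}

A torsion-free $\Spin(7)$-structure on an $8$-manifold is a closed $4$-form $\Phi$ which is linearly equivalent at every point to the Cayley form. It defines a Ricci-flat metric for which $\Phi$ is parallel. A torsion-free $G_2$-structure on a $7$-manifold is a $3$-form $\varphi$ such that $ds\w\varphi+*\varphi$ is a torsion-free $\Spin(7)$-structure on the product with a line. Metrics with these two holonomy groups were first constructed by Bryant \cite{Br1}. Our general reference is \cite{J}.

The first complete examples were found by Bryant and Salamon \cite{BS}. Two of them live on the total spaces of spinor bundles over $S^3$ and $S^4$. These are quaternionic line bundles, and the metrics are invariant under the group $Sp(1)$ acting by scalars along the fibers. Dividing by a finite subgroup $\Gamma\subset Sp(1)$, one gets an orbifold with transversal singularity $\h/\Gamma$ along the zero section. The construction of \cite{BS} requires the base to have constant curvature in dimension $3$, and to be Einstein and half conformally flat in dimension $4$.

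One is led to ask which Riemannian manifolds can occur as the singular set of such an orbifold, and whether the singularity can then be resolved. Both questions come up in M-theory. There one studies gauge theory on a Riemannian manifold of dimension $3$ or $4$, and assumes that the corresponding family of singularities $\h/\Gamma$, or of their resolutions, carries a torsion-free structure \cite{PW}, \cite{CHTZ}. In this paper we answer the first question. It turns out that near the zero section the Bryant--Salamon construction has a canonical extension to every real-analytic metric on the base.

\begin{thm}\label{th.1}
Let $Y$ be a connected real-analytic Riemannian spin $4$-manifold, and let $S^+$ be its positive spinor bundle.
\begin{enumerate}
\item A neighborhood of the zero section $Y\subset S^+$ carries an $Sp(1)$-invariant real-analytic torsion-free $\Spin(7)$-structure which coincides along $Y$ with the standard Cayley form on $TY\oplus S^+$. In particular, it induces the given metric on $Y$.
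\item Let $Sp(1)$ act by automorphisms on an arbitrary torsion-free $\Spin(7)$-manifold. Then every $4$-dimensional component $Y$ of the fixed point set is a real-analytic Riemannian spin manifold, and the germ of the structure along $Y$ is equivariantly isomorphic to the one in {\rm 1}.
\item The restricted holonomy group is the whole of $\Spin(7)$, unless the universal cover of $Y$ has a non-zero parallel vector field or a non-zero parallel self-dual $2$-form.
\end{enumerate}
\end{thm}

\begin{thm}\label{th.2}
Passing to the fixed point set gives a bijection between isomorphism classes of
\begin{enumerate}
\item germs of $Sp(1)$-invariant torsion-free $G_2$-structures along a $3$-dimensional component $Q$ of the fixed point set, and
\item connected real-analytic Riemannian spin $3$-manifolds $Q$.
\end{enumerate}
The restricted holonomy group is the whole of $G_2$, unless the universal cover of $Q$ has a non-zero parallel vector field.
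\end{thm}

\begin{corr}
Let $\Gamma\subset Sp(1)$ be any non-trivial finite subgroup. An oriented Riemannian $3$-manifold is isometric to the singular set of a torsion-free $G_2$-orbifold with transversal singularity $\h/\Gamma$ if and only if it is real-analytic. The same is true for Riemannian spin $4$-manifolds and $\Spin(7)$-orbifolds.
\end{corr}

The closest earlier result is due to Robles and Salur \cite{RS}, who follow Bryant \cite{Br2}. By means of the Cartan--K\"ahler theorem they treat the group $\Gamma=\{\pm1\}$, for closed $3$-manifolds and for closed $4$-manifolds whose bundle of self-dual forms is trivial. For larger groups we know of no previous result valid for a general base. The uniqueness in Theorems~\ref{th.1} and~\ref{th.2} comes from the symmetry, and it has no counterpart in \cite{RS}. For other holonomy groups, canonical invariant extensions of an analytic metric were obtained by Feix \cite{F} and Kaledin \cite{K} in the hyperk\"ahler case, and by Bielawski \cite{Bi} in the Calabi--Yau case. Singular initial value problems of cohomogeneity one are studied in \cite{EW}, and $\Spin(7)$-structures on disc bundles over $6$-manifolds in \cite{R}.

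The same proof answers the second question for $\Gamma=\{\pm1\}$, when the resolution parameter has no zeros. A nowhere vanishing self-dual $2$-form $\omega$ on $Y$ determines a fiberwise resolution $X\to S^+/\pm1$. It is a bundle over $Y$ with fiber $T^*S^2$ and with exceptional set $Y\times S^2$.

\begin{thm}\label{th.3}
Let $Y$ be a compact oriented real-analytic Riemannian $4$-manifold, and let $\omega$ be a closed self-dual $2$-form without zeros. There is a neighborhood of $Y\times S^2\subset X$, independent of $\eps$, which carries for every $\eps>0$ a real-analytic $SO(3)$-invariant torsion-free $\Spin(7)$-structure $\Phi_\eps$ with the following properties.
\begin{enumerate}
\item The restriction of $\Phi_\eps$ to $Y\times S^2$ is $\vol_Y+\eps\,\omega\w\vol_{S^2}$.
\item The metric of $\Phi_\eps$ equals $(1+O(r^2))g^0_\eps$, uniformly in $\eps$. Here $g^0_\eps$ is the explicit family of Eguchi--Hanson metrics \eqref{model}, and $r$ is the radial coordinate \eqref{r}.
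\item As $\eps\to0$, the forms $\Phi_\eps$ converge to the structure on $S^+/\pm1$ given by Theorem~\ref{th.1}, smoothly on compact subsets of the complement of $Y\times S^2$.
\end{enumerate}
The same holds for $G_2$-structures over a compact oriented real-analytic Riemannian $3$-manifold, with a nowhere vanishing harmonic $1$-form in place of $\omega$.
\end{thm}

Joyce and Karigiannis \cite{JK} resolve such singularities by gluing, starting from a given compact torsion-free $G_2$-orbifold; for $\Spin(7)$ see \cite{Maj}. Barbosa \cite{Ba} constructs closed $G_2$-structures on ALE fibrations of all types. In Theorem~\ref{th.3} no ambient orbifold is given, and the structures are torsion-free. We do not treat forms with zeros or resolutions for larger groups $\Gamma$. Our metrics are in general incomplete.

The main tool is an evolution equation for an $SO(3)$-connection, a triple of $2$-forms and a volume form on $Y$. It is a reduction of Hitchin's flow \cite{H} in which the multi-moment map serves as time, as in Madsen's work on torus actions \cite{Mad}. For $G_2$-structures, a reduction by $SO(3)$ away from the singular orbits was made by Chihara \cite{Ch}; connections and triples of $2$-forms also appear in \cite{HKSS}. Our initial value problem is singular. We transform it into a Volterra equation whose kernel is bounded uniformly in $\eps\geq0$. Here is the plan of the paper.
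\begin{itemize}
\item Section 1 contains the linear algebra. All of it is standard.
\item In Section 2 we derive the evolution equations.
\item In Section 3 we define regular solutions, describe them by an integral equation, and show that they are unique.
\item In Section 4 we prove that regular solutions exist.
\item In Section 5 we extend the resulting structures over the singular orbits. We also show that every invariant germ along a fixed point set comes from a regular solution.
\item In Section 6 we pass to dimension $7$ and compute the holonomy.
\end{itemize}

\tableofcontents

\section{Linear-algebraic preliminaries}

\subsection{Cayley forms}

\punkt Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $\theta^{jk}$ stands for $\theta^j\w\theta^k$. For two triples of forms $\xi,\eta$ we write
$$
\xi\cdot\eta=\sum\xi^i\w\eta^i,\qquad [\xi,\eta]^i=\xi^j\w\eta^k-\xi^k\w\eta^j.
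$$
Let $T$ be an oriented Euclidean $4$-space. A basis of the space $\Lambda^+T$ of self-dual forms is called a {\em frame} if it has the form $\Omega^i=-(dx^{0i}+dx^{jk})$ in some oriented orthonormal coordinates. The frames form an $SO(3)$-torsor, and $\Omega^i\w\Omega^{i'}=2\delta^{ii'}\vol_T$.

\punkt\label{cayley} Let $y$ be the coordinate on $\h$, and write $dy=\theta^0+{\bf i}\theta^1+{\bf j}\theta^2+{\bf k}\theta^3$. The {\em standard Cayley form} on $T\oplus\h$ is
\begin{equation}\label{standard}
\Phi_0=\vol_T+\theta^{0123}+\sum\Omega^i\w(\theta^{0i}+\theta^{jk}).
\end{equation}
Its stabilizer $\Spin(7)$ acts transitively on orthonormal triples of vectors, with stabilizer isomorphic to $Sp(1)$ (see \cite{HL}, \cite{Br1}). The forms $\theta^{0i}+\theta^{jk}$ are the components of $-\frac12dy\w d\bar y$. Hence the group $K=Sp(1)$ of right multiplications on $\h$ preserves $\Phi_0$, and it is the stabilizer of any orthonormal triple in $T$. This has the following consequences.
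\begin{enumerate}
\item[(a)] We have $\spin(7)\cap\Lambda^2\h=\Lambda^-\h$. The algebra $\spin(7)$ contains no non-zero decomposable $2$-forms, since such a form would annihilate an orthonormal triple and so be conjugate into $\Lambda^-\h$.
\item[(b)] The centralizer of $K$ in $\Spin(7)$ is $\Spin(4)$. It acts on $\h$ by the positive spinor representation.
\item[(c)] Every action of $Sp(1)$ on $T\oplus\h$ through $\Spin(7)$ with a $4$-dimensional fixed subspace is conjugate to the action of $K$.
\end{enumerate}

\subsection{Triples of two-forms}

\punkt\defn Let $B$ be a triple of $2$-forms and $D$ a volume form on an oriented $4$-space $T$. The pair $(B,D)$ is {\em positive} if there is a Euclidean metric with volume form $D$ such that $B$ is obtained from a frame by a matrix with positive determinant.

Conformal structures on $T$ correspond to $3$-planes in $\Lambda^2T$ on which the wedge product is positive. So positivity is an open condition, and the metric $g_{B,D}$ is unique. It depends analytically on $D$ and on the span of $B$. We define a positive definite matrix $G$ and a triple $C$ by
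$$
B^i\w B^{i'}=2G^{ii'}D,\qquad C=G^{-1}B.
$$

\punkt\label{alg} \begin{lemma}
Let $(B,D)$ be a positive pair on $T$, and let $d\nu,a^1,a^2,a^3$ be a basis of covectors on a $4$-space $W$. Then
\begin{equation}\label{ansatz}
\Phi=D+d\nu\w a^{123}+\sum\left(B^i\w a^{jk}+C^i\w d\nu\w a^i\right)
\end{equation}
is a Cayley form on $T\oplus W$, with the metric
\begin{equation}\label{metric}
g_{B,D}+(\det G)^{-1/2}d\nu^2+(\det G)^{1/2}\sum(G^{-1})_{ii'}a^ia^{i'}.
\end{equation}
Conversely, let $\Phi$ be any Cayley form and $V_1,V_2,V_3$ independent vectors. Put $d\nu=\Phi(\cdot,V_1,V_2,V_3)$. Let $a^i$ be the covectors dual to the $V_i$ and vanishing on their orthogonal complement, let $T$ be the common kernel of $d\nu,a^1,a^2,a^3$, and let $W=T^\perp$. Then $\Phi$ has the form \eqref{ansatz}.
\end{lemma}

\begin{proof} Both statements are unchanged by a simultaneous rotation of all the triples. In the first, we may therefore assume that $G$ is diagonal, so that $B^i=s_js_k\Omega^i$ for a frame $\Omega$ and positive numbers $s_i$. The substitution $\theta^i=s_ia^i$, $\theta^0=d\nu/s_1s_2s_3$ turns \eqref{standard} into \eqref{ansatz}. In the second, we may assume that the $V_i$ are orthogonal, of lengths $s_i$. By transitivity we can write $\Phi$ in the form \eqref{standard} with the vectors $V_i/s_i$ dual to $\theta^i$, and the same substitution applies.
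\end{proof}

\punkt\label{lc} \begin{lemma}
If a triple $b$ is close to a frame, then $\alpha\mapsto[\alpha,b]$ is an isomorphism from triples of $1$-forms to triples of $3$-forms.
\end{lemma}

\begin{proof} It is enough to prove injectivity for $b=\Omega$. The operators $J_i=*(\Omega^i\w\cdot)$ are anticommuting complex structures on $1$-forms. The equation $[\alpha,\Omega]=0$ reads $J_k\alpha^j=J_j\alpha^k$, or $J_j\alpha^j=-J_k\alpha^k$. This holds for all three pairs $(j,k)$, so $\alpha=0$.
\end{proof}

\section{Invariant $\Spin(7)$-structures}

\subsection{The ansatz}

\punkt Let $(Y,g)$ be an oriented Riemannian $4$-manifold, and let $P$ be the principal $SO(3)$-bundle of frames of $\Lambda^+Y$. If $Y$ is spin, the unit sphere bundle of $S^+$ is a principal $K$-bundle which doubly covers $P$. Everything in this section applies to both bundles.

We use the basis $e_1={\bf i}/2$, $e_2={\bf j}/2$, $e_3={\bf k}/2$ of the Lie algebra, so that $[e_i,e_j]=e_k$. A local frame $\Omega$ trivializes the bundle. Let $q$ be the coordinate on the group, and let $dq\,q^{-1}=\sum\vt^ie_i$. The forms $\vt^i$ are right-invariant, and $d\vt^i=\vt^{jk}$. A connection is given locally by a triple of $1$-forms $A$ on $Y$. We put
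$$
a=\vt+A,\qquad F^i=dA^i+A^{jk},\qquad d_A\xi=d\xi+[A,\xi].
$$
A change of the local frame rotates the triples $a$ and $F$ in the same way as $\Omega$.

\punkt Assume given a connection $A$, a $2$-form $B$ with values in the adjoint bundle and a volume form $D$ on $Y$. Let all of them depend on a parameter $\nu$ in an interval $I$, and let the pair $(B,D)$ be positive. Then \eqref{ansatz} defines an invariant $\Spin(7)$-structure $\Phi$ on $P\times I$. A dot will denote the derivative in $\nu$. On forms on $Y$ that depend on a parameter, $d$ denotes the differential along $Y$.

\subsection{The evolution equations}

\punkt \begin{prop}\label{flow}
The form $\Phi$ is closed if and only if
\begin{equation}\label{ev}
d_AB=0,\qquad \dot B=C+F,\qquad \dot D=C\cdot F.
\end{equation}
\end{prop}

\begin{proof} The expression \eqref{ansatz} is invariant under rotations of the triples, so we can differentiate it covariantly. Let $\mathbb F=F+d\nu\w\dot A$. On $P\times I$ the covariant differential of the triple $a^i$ is $\mathbb F^i+a^{jk}$. Hence that of the triple $a^{jk}$ is $[\mathbb F,a]^i$, and $d(a^{123})=\sum\mathbb F^i\w a^{jk}$. Collecting terms, we get
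\begin{align*}
d\Phi={}&\sum\left(d_AB+d\nu\w(\dot B-C-F)\right)^i\w a^{jk}\\
&-\left([F,B]+d\nu\w(d_AC+[\dot A,B])\right)\cdot a+d\nu\w(\dot D-C\cdot F).
\end{align*}
The first and the last terms vanish exactly when \eqref{ev} holds. In that case the middle term vanishes as well. Indeed, $[F,B]=d_Ad_AB$, and by the Bianchi identity $d_AC+[\dot A,B]$ is the derivative of $d_AB$ in $\nu$.
\end{proof}

\punkt Since $C^i\w B^{i'}=2\delta^{ii'}D$, the equations \eqref{ev} imply
\begin{equation}\label{G}
\frac{\partial}{\partial\nu}\left(G^{ii'}D\right)=2\delta^{ii'}D+\tfrac12\left(F^i\w B^{i'}+B^i\w F^{i'}\right).
\end{equation}

\punkt\ex Assume that the Levi-Civita connection $A$ on $\Lambda^+Y$ has curvature $F=\sigma\Omega$ with a constant $\sigma\neq0$. For the unit sphere, $\sigma=1$. Put $B=ht\,\Omega$ and $D=t^2\vol_Y$, where $h,t$ are functions of $\nu$. Then \eqref{ev} becomes $\dot t=3\sigma/h$, $\dot h=1/h-2\sigma/t$. The solution with $h=0$ at $t=1$ is $h=(t-t^{-2/3})/5\sigma$. This is the Bryant--Salamon metric.

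\section{Regular solutions}

\subsection{The initial condition}

\punkt\label{setup} From now on $Y$ is real-analytic. Fix $\eps\geq0$. If $\eps>0$, we also fix a closed self-dual form $\omega$ without zeros. It is harmonic, hence analytic. We then use only analytic local frames such that $\omega=u\Omega^1$ with $u>0$. If $\eps=0$, we allow any analytic frame $\Omega$ and any positive analytic function $u$. Put
$$
\beta=d\log u,\qquad d_\beta=d+\beta\w\cdot\,.
$$
Thus $d_\beta\Omega^1=0$ whenever $\eps>0$.

Introduce two more coordinates $m,r>0$ on the half-line $\nu>0$ by
\begin{equation}\label{r}
2\nu=m^2=r^2(r^2+2\eps),
\end{equation}
and let
$$
n=\sqrt{\eps^2u^2+m^2},\qquad\kappa=m/n,\qquad M=\diag(m_1,m_2,m_3)=\diag(n,m,m).
$$
We have
\begin{equation}\label{dn}
\dot M=M^{-1},\qquad d\log n=(1-\kappa^2)\beta.
\end{equation}
For $\eps=0$ this is simply $n=m=r^2$ and $\kappa=1$.

\punkt\defn A solution $(A,B,D)$ of \eqref{ev}, defined for small $\nu>0$, is {\em regular} if the forms
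$$
\alpha=nM^{-1}A,\qquad b=M^{-1}B,\qquad D
$$
extend analytically in $(x,r)$ across $r=0$, where $x\in Y$, and if $b=\Omega$, $D=\vol_Y$ at $r=0$.

This condition does not depend on the frame. For $\eps=0$ this is clear. For $\eps>0$ two frames differ by a rotation about the first axis. It commutes with $M$, and it adds an inhomogeneous term only to $A^1=\alpha^1$.

\subsection{The integral equation}

\punkt In the new variables $F=n^{-1}Mf$, where by \eqref{dn}
\begin{equation}\label{f}
f^1=d\alpha^1+\kappa^2\alpha^{23},\qquad f^i=d\alpha^i-(1-\kappa^2)\beta\w\alpha^i+\alpha^{jk}\quad(i=2,3).
\end{equation}
The Bianchi identity takes the form
\begin{equation}\label{bianchi}
df^1=-\kappa^2[\alpha,f]^1,\qquad d(f^i/n)=-[\alpha,f]^i/n\quad(i=2,3).
\end{equation}
Define a triple of $3$-forms $z$ by
\begin{equation}\label{z}
z^1=\beta\w b^1-[\alpha,b]^1,\qquad z^i=-[\alpha,b]^i\quad(i=2,3).
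\end{equation}
By Lemma~\ref{lc}, $\alpha$ is an analytic function of $x,b,z$ as long as $b$ is close to $\Omega$. Using \eqref{dn} again, we find
\begin{equation}\label{constraint}
(d_AB)^1=n(d_\beta b^1-\kappa^2z^1),\qquad(d_AB)^i=m(db^i-z^i)\quad(i=2,3).
\end{equation}
Finally, define a symmetric matrix $p$ by
\begin{equation}\label{p}
b^i\w b^{i'}=2(1+rp)^{ii'}D,
\end{equation}
and put
\begin{equation}\label{aux}
\begin{gathered}
c=(1+rp)^{-1}b,\qquad\xi=-pc,\\
R^{ii'}=\frac{f^i\w b^{i'}+b^i\w f^{i'}}{2D}-(1+rp)^{ii'}\,\frac{c\cdot f}{D}.
\end{gathered}
\end{equation}
Then $G=M(1+rp)M$, $C=M^{-1}c$ and $c-b=r\xi$.

\punkt We now regard $w=(b,D,z,p)$ as independent unknowns, and $\alpha,f,c,\xi,R$ as defined by \eqref{f}, \eqref{z} and \eqref{aux}. Let
$$
\lambda=\frac{2(r^2+\eps)}{n},\qquad\mu=\frac{2(r^2+\eps)}{r^2+2\eps},
$$
so that $d\nu/n=r\lambda\,dr$ and $r\,d\nu/m^2=\mu\,dr$. Denote the derivative in $r$ by a prime, and consider the system
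\begin{equation}\label{system}
\begin{aligned}
b'&=\mu\diag(\kappa^2,1,1)\,\xi+r\lambda f,\\
D'&=r\lambda\,c\cdot f,\\
(\kappa^2z^1)'&=\kappa^2\left\{\mu\left(d\xi^1+(2\kappa^2-1)\beta\w\xi^1\right)+r\lambda\left(\beta\w f^1-[\alpha,f]^1\right)\right\},\\
(z^i)'&=\mu\,d\xi^i-r\lambda[\alpha,f]^i\qquad(i=2,3),\\
(rm_im_{i'}p^{ii'})'&=rm_im_{i'}\,\lambda R^{ii'}.
\end{aligned}
\end{equation}
For each scalar component $w_l$ of $w$ this is an equation of the form
$$
(\varpi_lw_l)'=\varpi_l\,\Psi_l(x,r,w,\partial_xw).
$$
The weight $\varpi_l$ is one of $1$, $\kappa^2$, $rm_im_{i'}$, and $\Psi_l$ is affine in $\partial_xw$. Let $w^0$ be given by
$$
b=\Omega,\qquad D=\vol_Y,\qquad z=(d_\beta\Omega^1,d\Omega^2,d\Omega^3),\qquad p=0.
$$
The corresponding triple $\alpha_0$ satisfies $d\Omega+[\alpha_0,\Omega]=0$, so it is the Levi-Civita connection. For every $l$, either $\varpi_l\equiv1$, or else $\varpi_l$ vanishes at $r=0$ and $w_l^0=0$. For $z^1$ and $\eps>0$, this is where we use that $\omega$ is closed.

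\punkt \begin{prop}\label{integral}
Regular solutions of \eqref{ev} are in one-to-one correspondence with the solutions, analytic near $r=0$, of the equations
\begin{equation}\label{volterra}
w_l(x,r)=w^0_l(x)+r\int_0^1\frac{\varpi_l(x,tr)}{\varpi_l(x,r)}\,\Psi_l\big(x,tr,w(x,tr),\partial_xw(x,tr)\big)\,dt.
\end{equation}
\end{prop}

\begin{proof} Take a regular solution. The matrix $p$ defined by \eqref{p} is analytic at $r=0$. By \eqref{dn} the last two equations in \eqref{ev} read
$$
\dot b=M^{-2}(c-b)+f/n,\qquad\dot D=c\cdot f/n.
$$
These are the first two lines of \eqref{system}. The last line is \eqref{G}, since $G=M^2+M(rp)M$ and the derivative of $M^2$ in $\nu$ is $2$.

Apply $d_\beta$ to the first component of the first line, and $d$ to the other two components. We have $d\kappa^2=-2\kappa^2(1-\kappa^2)\beta$ and $d\lambda=-\lambda(1-\kappa^2)\beta$, while $\mu$ and $n\lambda$ do not depend on $x$. Together with \eqref{bianchi} this shows that the first line alone implies the following.
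\begin{itemize}
\item[$(*)$] The right hand sides of the third and the fourth lines of \eqref{system} are equal to $(d_\beta b^1)'$ and $(db^i)'$.
\end{itemize}
So these two lines follow from $d_AB=0$ and \eqref{constraint}. The formulas \eqref{constraint} also give the initial values of those components of $z$ whose weight is $1$. Integrating from $r=0$, we obtain \eqref{volterra}.

Conversely, a solution of \eqref{volterra} satisfies \eqref{system} and equals $w^0$ at $r=0$. By $(*)$ the forms $d_\beta b^1-\kappa^2z^1$ and $db^i-z^i$ do not depend on $r$. They vanish at $r=0$, so $d_AB=0$.

It remains to check \eqref{p}. Put $\widetilde G=M(1+rp)M$. The first line of \eqref{system} says that $\dot B=\widetilde G^{-1}B+F$. The second and the last lines say that $\widetilde G$ satisfies \eqref{G}. Therefore the matrix $H^{ii'}=\frac12B^i\w B^{i'}-\widetilde G^{ii'}D$ satisfies
$$
\dot H=\widetilde G^{-1}H+H\widetilde G^{-1}.
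$$
Write $H=M\Delta M$. Then $\Delta'=N\Delta+\Delta N^{\mathsf T}$, where
$$
N=-\mu\diag(\kappa^2,1,1)\,p\,(1+rp)^{-1}
$$
is bounded near $r=0$. Since $\Delta^{ii'}=\frac12b^i\w b^{i'}-(1+rp)^{ii'}D$ vanishes at $r=0$, it vanishes identically. Thus $\widetilde G=G$, and \eqref{ev} holds.
\end{proof}

\subsection{Uniqueness}

\punkt\label{unique} \begin{lemma}
There is at most one germ of a regular solution. Its components $\alpha,b,c,D$ are even in $r$, and $c-b$ is divisible by $r^2$.
\end{lemma}

\begin{proof} For $\eps=0$ we have $\lambda=\mu=2$, and the kernels $\varpi_l(tr)/\varpi_l(r)$ are $1$ and $t^5$. For $\eps>0$ we have
\begin{equation}\label{ratio}
\frac{m(tr)}{m(r)}=t\sqrt{\frac{t^2r^2+2\eps}{r^2+2\eps}}.
\end{equation}
In both cases the kernels and the functions $\kappa^2,\lambda,\mu$ are analytic and even near $r=0$. Because of the factor $r$ in front of the integral, \eqref{volterra} expresses each Taylor coefficient of $w$ in $r$ through the previous ones. This proves uniqueness.

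The substitution $(r,p)\mapsto(-r,-p)$ preserves $\alpha,f,c,R$ and changes the sign of $\xi$. Hence it takes solutions of \eqref{volterra} to solutions. So $p$ is odd, and $b,D,z$ are even.
\end{proof}

\section{Convergence}

\subsection{Majorants}

\punkt\label{major} For $\eps=0$ the system \eqref{system} is a Fuchsian Cauchy problem of the kind studied in \cite{BG}. We need an estimate which is uniform in $\eps$, so we apply the classical method of majorants directly.

\begin{lemma}
Let $\U\subset\C$ be an open set such that $t\,\U\subset\U$ for $0<t\leq1$. Consider the equations
$$
v_l(x,r)=r\int_0^1\Theta_l\big(x,r,t,v(x,tr),\partial_xv(x,tr)\big)\,dt,\qquad1\leq l\leq N,
$$
where $x\in\C^4$ and $\Theta_l$ is affine in $\partial_xv$. Assume that the coefficients of $\Theta_l$ are continuous, holomorphic in $(x,r,v)$ and bounded by $L$ for $|x_a|,|v_l|<\rho$, $r\in\U$, $0<t\leq1$.

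Then the successive approximations starting from $v=0$ converge uniformly on the set $|x_a|,|r|<\delta$, $r\in\U$, to a holomorphic solution with $|v|\leq L'|r|$. The numbers $\delta>0$, $L'$ and the rate of convergence depend only on $N,L,\rho$.
\end{lemma}

\begin{proof} Write $\phi\ll\psi$ if the coefficients of the power series $\psi$ dominate the absolute values of those of $\phi$. Put $s=\sum x_a$. For fixed $r,t$, the Cauchy estimates show that each coefficient of $\Theta_l$, as a series in $(x,v)$, is $\ll L\left(1-(s+\sum v_l)/\rho\right)^{-1}$. By the Cauchy--Kovalevskaya theorem the problem
$$
\partial_\tau\mathcal V=L\,\frac{1+4N\partial_s\mathcal V}{1-(s+N\mathcal V)/\rho},\qquad\mathcal V(s,0)=0
$$
has a solution $\mathcal V(s,\tau)$ analytic near the origin, and its coefficients are non-negative. Choose $\delta$ so that $\mathcal V$ converges in a neighborhood of $(4\delta,\delta)$ and $4\delta+N\mathcal V(4\delta,\delta)<\rho$. The successive approximations for this problem satisfy $0=\mathcal V_0\ll\mathcal V_1\ll\dots\ll\mathcal V$.

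Let $v^{(h)}$ be the successive approximations for our equations. We claim that for each $r\in\U$ with $|r|<\delta$ we have, as series in $x$,
$$
v_l^{(h)}(x,r)\ll\mathcal V_h(s,|r|),\qquad\big(v_l^{(h+1)}-v_l^{(h)}\big)(x,r)\ll(\mathcal V_{h+1}-\mathcal V_h)(s,|r|).
$$
The first relation follows by induction, because $\ll$ is preserved by sums, products, derivatives in $x$ and integration in $t$. So does the second, once the difference of the values of a monomial at $v^{(h)}$ and $v^{(h-1)}$ is expanded by changing one factor at a time. The sum of the right hand sides of the second relation is at most $\mathcal V$, and $\mathcal V$ is divisible by $\tau$. This proves the lemma.
\end{proof}

\subsection{Existence of regular solutions}

\punkt \begin{prop}\label{exist}
Every point of $Y$ has a neighborhood on which a regular solution exists and is analytic for $0\leq r<\delta$, with $\delta>0$ independent of $\eps\geq0$. Uniformly in $\eps$,
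\begin{equation}\label{est}
b-\Omega=O(r^2),\qquad D-\vol_Y=O(r^2),\qquad p=O(r),\qquad\alpha-\alpha_0=O(r).
\end{equation}
As $\eps\to0$, these solutions converge to the one with $\eps=0$, with all derivatives, locally uniformly in $r>0$.
\end{prop}

\begin{proof} Extend $\Omega$ and $u$ holomorphically to a polydisc centered at the given point $x_0$, so small that $|u^2-u(x_0)^2|\leq\frac12u(x_0)^2$. For $\eps=0$ let $\U_0$ be the unit disc. For $\eps>0$ let $\U_\eps$ be the part of the unit disc where
$$
|\arg r|<\gamma\qquad\text{or}\qquad|r|^2<\gamma\eps.
$$
Here $\gamma>0$ is small and depends only on $u(x_0)$.

Consider $n^2=\eps^2u^2+2\eps r^2+r^4$. In the sector all three terms have arguments in $(-\pi/3,\pi/3)$, and in the small disc the first term dominates. The same applies to $r^2+2\eps$. Hence $n$ and the ratio \eqref{ratio} are holomorphic on $\U_\eps$, and both $|n|$ and $|r^2+2\eps|$ are comparable to $\eps+|r|^2$, with constants independent of $\eps$. It follows that $\kappa^2$, $\lambda$, $\mu$ and the ratios $m_i(tr)/m_i(r)$ are uniformly bounded. The remaining kernel $\kappa^2(tr)/\kappa^2(r)$ is comparable in absolute value to
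$$
\frac{t^2(\eps+|r|^2)}{\eps+t^2|r|^2}\leq1.
$$

The parameter $\eps$ enters \eqref{volterra} only through these functions. So Lemma~\ref{major} applies to $v=w-w^0$, with $N,L,\rho$ independent of $\eps$. The solution is real for real $x,r$. By Proposition~\ref{integral} it defines a regular solution, and \eqref{ev} holds for $0<r<\delta$ by analytic continuation.

We have $w-w^0=O(r)$. By the Cauchy estimates, $f$ is bounded on a smaller polydisc. The first two lines of \eqref{system} now give $b',D'=O(r)$, and this proves \eqref{est}.

As $\eps\to0$, all the coefficients and kernels converge boundedly at every point of the sector. By dominated convergence and Vitali's theorem, so does each successive approximation, together with its derivatives in $x$. The approximations converge uniformly in $\eps$, so the solutions converge as well. They are holomorphic and uniformly bounded, which gives the last claim.
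\end{proof}

\punkt\label{glue} By Lemma~\ref{unique} and analytic continuation, the local solutions agree on overlaps. They define a regular solution near $Y\times\{r=0\}$. If $Y$ is compact, it exists for $r<\delta$ with a single $\delta>0$. The solution is natural with respect to orientation-preserving local isometries of $Y$, which must preserve $\omega$ if $\eps>0$.

\section{Metrics}

\subsection{Extension over the zero section}

\punkt\label{nut} We prove the first claim of Theorem~\ref{th.1}. Let $\eps=0$. Identify the complement of the zero section in $S^+$ with the product of the unit sphere bundle and the half-line, by setting $y=2\sqrt m\,q$ in a local trivialization. By Proposition~\ref{flow} the regular solution defines a closed invariant Cayley form $\Phi$ for small $y\neq0$.

By Lemma~\ref{unique} the forms $A$, $b$, $D$ and $(c-b)/m$ are analytic in $x$ and $m=|y|^2/4$. Therefore
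$$
\eta=dy+\Big(\sum A^ie_i\Big)y
$$
is an analytic $\h$-valued $1$-form near the zero section. Away from it we have $\eta q^{-1}=dm/\sqrt m+\sqrt m\,({\bf i}a^1+{\bf j}a^2+{\bf k}a^3)$. Thus $d\nu\w a^{123}$ is the product of the four components of $\eta$. Moreover, the forms
$$
ma^i\qquad\text{and}\qquad\chi^i=dm\w a^i+ma^{jk}
$$
are the components of $\frac12\operatorname{Im}(\eta\bar y)$ and $-\frac12\eta\w\bar\eta$. Since $B=mb$, $C=c/m$ and $d\nu=m\,dm$, we can write
$$
\Phi=D+d\nu\w a^{123}+b\cdot\chi+\sum\frac{c^i-b^i}{m}\w dm\w ma^i.
$$
Every term is analytic across the zero section. On the zero section the sum equals \eqref{standard}. This proves the claim.

\subsection{Linearization along the fixed point set}

\punkt We now prove the second claim of Theorem~\ref{th.1}. As in the hyperk\"ahler case \cite{K}, the point is to identify a neighborhood of the fixed point set canonically with a neighborhood of the zero section in its normal bundle.

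Let $K$ act on a torsion-free $\Spin(7)$-manifold, and let $Y$ be a $4$-dimensional component of the fixed point set. The metric is Ricci-flat, hence analytic in harmonic coordinates \cite{DK}. So the parallel form $\Phi$, the action and the totally geodesic submanifold $Y$ are analytic. By \ref{cayley} (b), (c), the equivariant isomorphisms of the tangent spaces along $Y$ with the standard model form a spin structure on $Y$, and the normal bundle is $S^+$. Using the normal exponential map, we may assume that $\Phi$ is an analytic $K$-invariant structure near $Y\subset S^+$ which is standard along $Y$.

\punkt Let $X_1,X_2,X_3$ be the vector fields generating the action. The $1$-form $\Phi(\cdot,X_1,X_2,X_3)$ is closed by the Cartan formula, because $\sum[X_i,X_j]\w X_k=0$. It vanishes on $Y$. So it equals $d\nu$ for a unique invariant analytic function $\nu$ vanishing on $Y$, and $\nu=|y|^4/32+O(|y|^5)$.

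An invariant analytic function is an analytic function of $x$ and $|y|^2$. It follows that $m=\sqrt{2\nu}$ is analytic, and that $|\nabla m|^2/m$ is analytic and equal to $1$ on $Y$. Consequently
$$
E=\frac{2m\,\nabla m}{|\nabla m|^2}
$$
is an invariant analytic vector field. It differs by $O(|y|^2)$ from the Euler field $E_0$ of $S^+$.

We linearize $E$ by the argument of \cite{BLM}. Let $\delta_t$ be the dilation of $S^+$ by $t$. The vector field $\Xi_t=t^{-1}(\delta_t^*E-E_0)$ is analytic for $0\leq t\leq1$, invariant, and vanishes to second order along $Y$. Its flow $\psi_t$ satisfies
$$
\frac{d}{dt}\psi_t^*\delta_t^*E=\psi_t^*\left[\Xi_t+t^{-1}E_0,\delta_t^*E\right]=0.
$$
Hence $\psi_1^*E=E_0$. The map $\psi_1$ is equivariant and analytic, and it is the identity to first order along $Y$. So we may assume that $E=E_0$. Then $E(m)=2m$ forces $m=|y|^2/4$.

\punkt Apply Lemma~\ref{alg} to the invariant vector fields $V_i=e_iy$, which satisfy $V_1\w V_2\w V_3=X_1\w X_2\w X_3$. The gradient of $\nu$ is now radial. Therefore $W$ is the tangent space to the fiber of $S^+$, and the forms $a^i$ vanish in the radial direction. Thus $a=\vt+A$, and $\Phi$ is given by \eqref{ansatz} for some $(A,B,D)$ depending on $(x,\nu)$. By Proposition~\ref{flow} this is a solution of \eqref{ev}.

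This solution is regular. Indeed, the distribution $T=W^\perp$ is analytic also along $Y$, where it equals $TY$. It is the kernel of $dy+(\sum A^ie_i)y$. Restricting to the real line $y=2r$, we see that $A$ is analytic in $(x,r)$. On the same line
$$
D=\Phi|_T,\qquad b^i=m^{-1}\Phi(V_j,V_k,\cdot,\cdot)|_T=\Phi(2e_j,2e_k,\cdot,\cdot)|_T.
$$
These forms are analytic and have the required values at $r=0$. By Lemma~\ref{unique}, $\Phi$ is the structure constructed in \ref{nut}.

\subsection{Families of Eguchi--Hanson spaces}

\punkt We turn to Theorem~\ref{th.3} in dimension $8$. Let $U(1)$ act on $P$ by rotations about the axis $\omega$, and put $X=(P\times\C)/U(1)$. In a frame as in \ref{setup} the action is $(q,\zeta)\mapsto(\exp(te_1)q,e^{\sqrt{-1}t}\zeta)$. The slice $\zeta=m>0$ identifies $P\times(0,\infty)$ with the complement of $\{\zeta=0\}=Y\times S^2$. Since $r^2\leq m$, the regular solutions define closed invariant Cayley forms $\Phi_\eps$ on the fixed set $0<m<\delta^2$.

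\punkt The forms $\bar\zeta(\vt^2+\sqrt{-1}\vt^3)$, $\vt^{23}$, $\bar\zeta\nabla\zeta$ and $\nabla\zeta\w\overline{\nabla\zeta}$, where $\nabla\zeta=d\zeta-\sqrt{-1}\zeta\vt^1$, descend to analytic forms on the fiber of $X$. Restricting them to the slice, we see that
$$
m\,dm,\quad m^2\vt^1,\quad m\,dm\w\vt^1,\quad\vt^{23},\quad m\vt^i,\quad d(m\vt^i)=dm\w\vt^i+m\vt^{jk}
$$
extend analytically over $m=0$, for $i=2,3$.

By Lemma~\ref{unique}, for $\eps>0$ the quantities
$$
n^{\pm1},\quad b,\quad D,\quad(c-b)/m^2,\quad A^1,\quad A^2/m,\quad A^3/m
$$
are analytic in $x$ and $m^2$. Expanding $a=\vt+A$, we conclude that $m\,dm\w a^1$, $a^{23}$, and the forms $ma^i$ and $\chi^i=dm\w a^i+ma^{jk}$ for $i=2,3$, extend analytically. Hence so does
\begin{align*}
\Phi_\eps={}&D+m\,dm\w a^{123}+nb^1\w a^{23}+n^{-1}c^1\w m\,dm\w a^1\\
&+\sum_{i=2,3}\Big(b^i\w\chi^i+\frac{c^i-b^i}{m^2}\w m\,dm\w ma^i\Big).
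\end{align*}
Its restriction to $Y\times S^2$ is $\vol_Y+\eps u\Omega^1\w\vt^{23}$, as claimed.

\punkt Substituting the initial values $b=\Omega$, $D=\vol_Y$, $\alpha=\alpha_0$ in \eqref{metric}, we obtain
\begin{equation}\label{model}
g^0_\eps=g+\frac{dm^2+m^2(\vt^1+\alpha_0^1)^2}{n}+n\sum_{i=2,3}(\vt^i+\kappa\alpha_0^i)^2.
\end{equation}
This is a Riemannian metric on the whole of $X$. Its fibers are Eguchi--Hanson spaces whose exceptional spheres have area $4\pi\eps u$.

We compare it with the metric of $\Phi_\eps$ by means of \eqref{est}. We have $g_{B,D}=g_{b,D}=g+O(r^2)$ and $G=M(1+O(r^2))M$. Replacing $\alpha_0$ by $\alpha$ changes the unit covectors in \eqref{model} by $(m/\sqrt n)(\alpha^i-\alpha_0^i)$. This is $O(r^2)$, because $m/\sqrt n=O(r)$. So the metric of $\Phi_\eps$ is $(1+O(r^2))g^0_\eps$. In particular, it does not degenerate at $m=0$, and $\Phi_\eps$ is a Cayley form there too.

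The convergence as $\eps\to0$ is the last claim of Proposition~\ref{exist}. No spin structure is needed here, since $S^+/\pm1$ and the limit structure are defined in terms of $P$. This proves Theorem~\ref{th.3} in dimension $8$.

\section{Holonomy}

\subsection{A vanishing lemma}

\punkt\label{vanish} Consider one of the structures constructed in Section 5, on a connected tubular neighborhood of the submanifold $Z=\{m=0\}$. Thus $Z=Y$ if $\eps=0$, and $Z=Y\times S^2$ if $\eps>0$.

\begin{lemma}
Let $\gamma$ be a closed invariant analytic $2$-form with values in $\spin(7)$. If the pullback of $\gamma$ to $Z$ vanishes, then $\gamma=0$.
\end{lemma}

\begin{proof} Assume that $\gamma\neq0$. Choose a point of $Z$ at which the order of vanishing $l$ of $\gamma$ is minimal, and let $\gamma_l$ be the leading term of $\gamma$ there. The tangent space at this point is $T\oplus W$, where $W$ is tangent to the fiber and $T\subset TZ$. The form $\gamma_l$ is closed, takes values in $\spin(7)$, and is invariant under the isotropy group. Its coefficients are homogeneous polynomials of degree $l$ which depend only on the coordinate $y$ normal to $Z$.

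If $\eps=0$, then $y$ is the coordinate on $W=\h$, and the isotropy group is $K$. If $\eps>0$, the isotropy group is a circle which fixes $T$, and hence fixes $\Lambda^+W$. We can then choose complex coordinates $(v,y)$ on $W$, with $v$ tangent to $S^2$, such that $dv\w dy$ is self-dual and the circle acts with weights $(1,-1)$.

Since $\gamma_l$ is closed, the coefficients of its component in $\Lambda^2TZ$ are constant. They vanish by homogeneity if $l>0$, and by assumption if $l=0$. In particular, the component in $\Lambda^2T$ is zero.

The component in $T\otimes W$ is $\sum dx^a\w dh_a$, where the $h_a$ are invariant polynomials of degree $l+1$ on $W$. The coefficients of $dh_a$ depend only on $y$, so each $h_a$ is a multiple of $|y|^{l+1}$. Thus this component is decomposable. It lies in $\spin(7)$, because the map $(1,-1)$ of $T\oplus W$ belongs to $\Spin(7)$. By \ref{cayley}~(a) it vanishes, and $\gamma_l$ is a closed invariant anti-self-dual form on $W$.

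If $\eps=0$, such a form is a linear combination of the three forms $m^{l/2}(dm\w\vt^i-m\vt^{jk})$. Their differentials $-(l/2+2)m^{l/2}dm\w\vt^{jk}$ are independent, so $\gamma_l=0$.

If $\eps>0$, the coefficient of $dv\w d\bar v$ vanishes, and therefore $\gamma_l=\operatorname{Re}(h\,dv\w d\bar y)$ for a polynomial $h(y,\bar y)$. Closedness means that $h$ is a multiple of $\bar y^l$. The form $\bar y^l\,dv\w d\bar y$ has weight $l+2$, so again $\gamma_l=0$. This is a contradiction.
\end{proof}

\subsection{$G_2$-structures}

\punkt\label{product} Let $Q$ be an oriented real-analytic Riemannian $3$-manifold, and let $Y=\R\times Q$, with the coordinate $s$ on $\R$. In the setting of Theorem~\ref{th.2} put $\eps=0$. In the setting of Theorem~\ref{th.3} let $\phi$ be the given harmonic $1$-form, and put $\omega=ds\w\phi+*\phi$. This form is closed, self-dual and has no zeros.

The regular solution does not depend on $s$. So the constructions of Section 5 give a structure $\Phi$ which is preserved by the vector field $V=\partial/\partial s$, and $\delta$ can be chosen uniformly when $Q$ is compact. Since $\Phi$ is parallel, the form $\gamma=dV^\flat=2\nabla V$ takes values in $\spin(7)$. The pullback of $V^\flat$ to $Z$ is $ds$; for $\eps>0$ this is seen from \eqref{model}. By Lemma~\ref{vanish}, $V$ is a parallel vector field of length $1$.

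Therefore $\Phi(V,\cdot,\cdot,\cdot)$ descends to an invariant torsion-free $G_2$-structure on the quotient by the translations in $s$. This proves the existence part of Theorem~\ref{th.2}. The three properties in Theorem~\ref{th.3} pass to the quotient, so its proof is complete.

\punkt Conversely, take an invariant torsion-free $G_2$-structure with a $3$-dimensional fixed component $Q$. Its product with $\R$ is an invariant $\Spin(7)$-structure with fixed component $\R\times Q$. By the second claim of Theorem~\ref{th.1}, $Q$ is analytic and spin, and the product is isomorphic to the structure of \ref{product} by a map which is the identity on $\R\times Q$. This map identifies the two parallel vector fields, since they agree along $\R\times Q$. So it descends to an equivariant isomorphism of the germs of $G_2$-structures. Together with \ref{glue}, this gives the bijection in Theorem~\ref{th.2}.

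\punkt We can now prove the Corollary. Every oriented $3$-manifold is spin, and $\Gamma$ acts freely away from the zero section. Dividing the structures of Theorems~\ref{th.1} and~\ref{th.2} by $\Gamma$, we get the required orbifolds. Conversely, in an orbifold chart the singular set is the fixed point set of a group of isometries of a Ricci-flat metric. By \cite{DK} it is a real-analytic Riemannian manifold.

\subsection{The holonomy group}

\punkt It remains to prove the statements on holonomy. Let $\mathfrak h\subset\spin(7)$ be the holonomy algebra at a point of $Y$, with tangent space $T\oplus\h$. It is normalized by $K$. Parallel transport along $Y$ commutes with $K$, and $Y$ is totally geodesic. So by \ref{cayley}~(b) the algebra $\mathfrak h$ contains the holonomy algebra $\mathfrak h_Y\subset\spin(4)$ of $Y$.

Assume that $\mathfrak h$ annihilates a non-zero vector. The space of such vectors is $K$-invariant, so it either meets $T$ or equals $\h$. In the first case $\mathfrak h_Y$ annihilates a non-zero tangent vector. In the second case $S^+$ and $\Lambda^+Y$ are flat.

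Assume that $\mathfrak h$ annihilates no non-zero vector and that $\mathfrak h\neq\spin(7)$. By the theorems of de Rham and Berger (see \cite{J}), $\mathfrak h$ is $\mathfrak{su}(4)$, $\mathfrak{sp}(2)$ or $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. The space of $\mathfrak h$-invariants in $\Lambda^2/\spin(7)$ then has dimension $1$, $2$ or $3$, and it is preserved by $K$.

The $K$-invariants in $\Lambda^2$ form the $\Spin(4)$-module $2\Lambda^+T\oplus\Lambda^-T$, and those in $\spin(7)$ form $\Lambda^+T\oplus\Lambda^-T$. So $\Lambda^2/\spin(7)$ is the sum of $\Lambda^+T$ and a $4$-dimensional $K$-module without invariants, which is irreducible. Consequently the $\mathfrak h$-invariants lie in $\Lambda^+T$, and $\mathfrak h_Y$ annihilates a non-zero self-dual form. This finishes the proof of Theorem~\ref{th.1}.

\punkt In dimension $7$, a holonomy algebra properly contained in $\mathfrak g_2$ annihilates a non-zero vector \cite{J}. As above, either such a vector can be chosen tangent to $Q$, or the spinor bundle of $Q$ is flat, and then $Q$ is flat. In both cases the universal cover of $Q$ has a non-zero parallel vector field. This finishes the proof of Theorem~\ref{th.2}.

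\end{document}
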